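\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Separating recurrence inside every set of recurrence]{Separating recurrence from strong recurrence inside every set of recurrence}
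\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset $S$ of a countable abelian group $G$ is a \emph{set of recurrence} if each set $D$ of positive measure in a probability measure preserving $G$-system satisfies $\mu(D\cap T^sD)>0$ for some $s\in S$. It is a \emph{set of strong recurrence} if these measures are always bounded away from $0$ along an infinite subset of $S$.

We prove that every set of recurrence $S\subseteq G\setminus\{0\}$ contains a set of recurrence which is rigid for a free weak mixing system, and none of whose translates is a set of strong recurrence. Griesmer found such subsets under the assumption that all translates of $S$ are sets of recurrence, and asked whether the two notions can be separated inside an arbitrary set of recurrence. Our theorem answers this for every countably infinite abelian group. The main step shows that the large Fourier coefficients of certain entropy contracting measures lie in a Sidon set.
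\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Recurrence, strong recurrence, and rigidity}
Throughout, $G$ is a countably infinite abelian group with compact dual $\widehat G$. A \emph{$G$-system} $(X,\mu,T)$ is a measure preserving action of $G$ on a probability space. It is \emph{weak mixing} if its Cartesian square is ergodic, and \emph{free} if the fixed points of each $T^g$, $g\ne0$, form a null set.

\begin{definition}
A set $S\subseteq G$ is
\begin{enumerate}
\item[$\bullet$] a \emph{set of $\delta$-recurrence} if, in every $G$-system, $\mu(D)>\delta$ implies $\mu(D\cap T^sD)>0$ for some $s\in S$;
\item[$\bullet$] a \emph{set of recurrence} if this holds for all $\delta>0$;
\item[$\bullet$] \emph{measure expanding} if all its translates are sets of recurrence;
\item[$\bullet$] a \emph{set of strong recurrence} if, in every $G$-system, $\mu(D)>0$ implies that $\{s\in S:\mu(D\cap T^sD)>c\}$ is infinite for some $c>0$;
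\item[$\bullet$] a \emph{set of rigidity} for $(X,\mu,T)$ if it is infinite and $\mu(D\triangle T^sD)\to0$ along $S$ for every measurable $D$.
\end{enumerate}
Limits along $S$ are taken as $s$ leaves each finite subset. \emph{Strong recurrence for weak mixing systems} is defined by testing only those systems.
\end{definition}

Forrest \cite{Forrest} showed that recurrence does not imply strong recurrence. Griesmer \cite[Theorem 1.3, Corollary 1.4]{Griesmer} used rigidity sequences to find counterexamples inside any measure expanding set. This hypothesis is restrictive. It excludes the squares and the shifted primes, and indeed every set which is not dense in the Bohr topology. Question 1.13 of \cite{Griesmer} asks whether \emph{every} set of recurrence contains a set of recurrence which is not a set of strong recurrence. It is left open there for every $G$.

\subsection{Results}
We remove the hypothesis on the translates of $S$.

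\begin{theorem}\label{thm:Main}
Let $G$ be a countably infinite abelian group and let $S\subseteq G\setminus\{0\}$ be a set of recurrence. There is a set $S'\subseteq S$ such that
\begin{enumerate}
\item[(i)] $S'$ is a set of recurrence;
\item[(ii)] $S'$ is a set of rigidity for a free weak mixing $G$-system;
\item[(iii)] neither $S'$ nor any translate of it is a set of strong recurrence, even for weak mixing systems.
\end{enumerate}
\end{theorem}

The theorem is proved in \S\ref{sec:Proof}. Nearly all the work goes into (iii) for $S'$ itself. Since $\{0\}$ is recurrent but not strongly recurrent, we obtain a complete answer to Griesmer's question.

\begin{corollary}
In every countably infinite abelian group, each set of recurrence contains a set of recurrence which is not a set of strong recurrence.
\end{corollary}

\begin{remark}\label{rem:Translates}
For measure expanding $S$ and most groups $G$, Theorem 1.3 of \cite{Griesmer} also makes every translate of $S'$ recurrent, and rigid for a free system. Neither property can be required in Theorem \ref{thm:Main}. Take $G=\mathbb Z\oplus H$ and $S=\{0\}\times(H\setminus\{0\})$, where $H$ is infinite of exponent $2$. Then $S+(1,0)$ is not a set of recurrence, and rigidity along a subset of it forces $T^{(2,0)}$ to be the identity.
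\end{remark}

\subsection{Separated sets and Sidon sets}\label{sec:Props}
Let $\TT=\mathbb R/\mathbb Z$. For $x\in\TT^d$ let $\|x\|$ be the largest distance of a coordinate of $x$ from $0$. We use two absolute constants: an integer $d\ge3$, fixed in \S\ref{sec:Spread}, and a number $a\in(0,1/20]$, fixed in \S\ref{sec:Sidon}. Write $\Gamma$ for the compact group $\Hom(G,\TT^d)$.

\begin{definition}
A finite set $F\subseteq G$ is \emph{$\varepsilon$-separated} if there is a random element $\rho$ of $\Gamma$ with $\PP(\|\rho(s)\|<a)\le\varepsilon$ for all $s\in F$.
\end{definition}

For $\boldsymbol\rho=(\rho_1,\dots,\rho_r)\in\Gamma^r$, consider the approximate Hamming ball
\[
H(\boldsymbol\rho;k):=\{g\in G:\|\rho_i(g)\|<a\text{ for fewer than $k$ indices }i\}.
\]
Choosing $i$ uniformly shows that its finite subsets are $k/r$-separated.

Let $\gamma_s$, $s\in G$, be complex random variables whose real and imaginary parts are independent standard Gaussians. For finite $B\subseteq G$ put
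\[
w(B):=\E\sup_{\chi\in\widehat G}\re\sum_{s\in B}\gamma_s\chi(s).
\]

\begin{definition}
A set $E\subseteq G\setminus\{0\}$ is \emph{$c$-Sidon} if $w(B)\ge c|B|$ for all finite $B\subseteq E$.
\end{definition}

The name is justified by Pisier's characterizations of Sidon sets \cite{Pisier}, but we use only the definition. Since $w$ is increasing, a union of $k$ sets which are $c$-Sidon is $c/k$-Sidon.

\begin{proposition}\label{prop:Hamming}
For every $r\in\mathbb N$ there is a $c(r)>0$ with the following property. Let $\boldsymbol\rho$ be Haar distributed on $\Gamma^r$, let $\theta$ be a random character on the same probability space, and let $1\le k\le r$. Let $F\subseteq G\setminus\{0\}$, and suppose that for each $s\in F$,
\[
\E[\theta(s)\mid\boldsymbol\rho]=0\quad\text{almost surely on the event }\{s\in H(\boldsymbol\rho;k)\}.
\]
Then $\{s\in F:|\E\theta(s)|>9\cdot2^{-k}\}$ is $c(r)$-Sidon.
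\end{proposition}

\begin{proposition}\label{prop:Partition}
For all $c,\varepsilon>0$ there is a $K(c,\varepsilon)\in\mathbb N$ such that every finite $c$-Sidon set is a union of $K(c,\varepsilon)$ sets which are $\varepsilon$-separated.
\end{proposition}

These are proved in \S\ref{sec:Spread} and \S\ref{sec:Sidon}, respectively.

\subsection{Assembling finite sets, proof of Theorem \ref{thm:Main}}\label{sec:Proof}

\begin{observation}\label{obs:Product}
If a union of $k$ sets is a set of $\delta^k$-recurrence, then one of them is a set of $\delta$-recurrence. Otherwise the product of $k$ counterexamples would be a counterexample for the union.
\end{observation}

The next lemma is proved in \S\ref{sec:Bohr}.

\begin{lemma}\label{lem:Blocks}
Let $S\subseteq G\setminus\{0\}$ be a set of recurrence and let $\delta_j\in(0,1)$ for $j\in\mathbb N$. There are finite sets $F_j\subseteq S$ such that $F_j$ is a set of $\delta_j$-recurrence and the following hold.
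\begin{enumerate}
\item[1.] If each $F_j'\subseteq F_j$ is $1/j$-separated (possibly empty), then $\bigcup_jF_j'$ is not a set of strong recurrence.
\item[2.] Let $\mathcal J\subseteq\mathbb N$ have infinite complement. If $S'\subseteq\bigcup_{j\in\mathcal J}F_j$ is infinite and is not a set of strong recurrence, then $S'$ satisfies (ii) and (iii) of Theorem \ref{thm:Main}.
\end{enumerate}
\end{lemma}

We will intersect each $F_j$ with a random Hamming ball. Either the union of these intersections is sometimes recurrent, or the systems witnessing its nonrecurrence can be averaged to give small correlations on all of $F_j$ outside a Sidon set.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Let $K_j=K(c(j^2),1/j)$, and apply Lemma \ref{lem:Blocks} with $\delta_j=(j+1)^{-K_j-1}$. It suffices to find a set of recurrence $S''\subseteq\bigcup_jF_j$ which is not a set of strong recurrence. Indeed, by Observation \ref{obs:Product}, $S':=S''\cap\bigcup_{j\in\mathcal J}F_j$ is then a set of recurrence when $\mathcal J$ is one of the two parity classes. A Bernoulli shift shows that no finite subset of $G\setminus\{0\}$ is recurrent, so $S'$ is infinite and Part 2 of the lemma applies.

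Let $\omega=(\boldsymbol\rho^{(j)})_{j}$ be Haar distributed on $\prod_j\Gamma^{j^2}$, and put
\[
S_\omega:=\bigcup_j\bigl(F_j\cap H(\boldsymbol\rho^{(j)};j)\bigr).
\]
By Part 1, no $S_\omega$ is a set of strong recurrence. If some $S_\omega$ is a set of recurrence we are done, so assume that none is.

Let $T$ be the shift on $\{0,1\}^G$ and let $D=\{x:x(0)=1\}$. For each $\omega$ there is an invariant probability measure $\mu_\omega$ with $\mu_\omega(D)>0$ and $\mu_\omega(D\cap T^sD)=0$ for all $s\in S_\omega$. We may take $\omega\mapsto\mu_\omega$ to be Borel. To see this, note that the pairs $(E,\mu)$, with $E\subseteq G$ and $\mu$ invariant, for which $\mu(D)\ge1/n$ and $\mu(D\cap T^sD)=0$ for all $s\in E$ form a compact metrizable space. Its projection to the first coordinate has a Borel section, and for each $\omega$ we use the least possible $n$.

By Bochner's theorem, $g\mapsto\mu_\omega(D\cap T^gD)/\mu_\omega(D)$ is the Fourier transform of a probability measure on $\widehat G$. Let $\theta$ have this law conditionally on $\omega$, and let $\mu=\E\mu_\omega$. Then $\mu$ is invariant, $\mu(D)>0$, and
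\[
\mu(D\cap T^gD)\le\E\theta(g)\qquad(g\in G).
\]
We have $\E[\theta(s)\mid\omega]=0$ when $s\in S_\omega$. Hence Proposition \ref{prop:Hamming} applies to $\boldsymbol\rho^{(j)}$, $\theta$ and $F_j$, with $k=j$. Together with Proposition \ref{prop:Partition}, it gives
\[
F_j=F_{j,0}\cup F_{j,1}\cup\dots\cup F_{j,K_j},
\]
where $\mu(D\cap T^sD)\le9\cdot2^{-j}$ on $F_{j,0}$ and the other pieces are $1/j$-separated.

By Observation \ref{obs:Product}, some $F_{j,i(j)}$ is a set of $\frac1{j+1}$-recurrence. The union of $F_{j,i(j)}$ over any infinite set of $j$ is therefore a set of recurrence. If $i(j)=0$ infinitely often, let $S''$ be the union over those $j$. Then $\mu(D\cap T^sD)\to0$ along $S''$. Otherwise let $S''$ be the union over the $j$ with $i(j)\neq0$, and apply Part 1 of Lemma \ref{lem:Blocks}.
\end{proof}

\subsection{Relation to earlier work}
The use of Hamming balls to separate recurrence from strong recurrence goes back to Forrest \cite{Forrest}. Rigid sets of recurrence were constructed in $\mathbb Z$ by Griesmer \cite{GrPop} and in general groups by Ackelsberg \cite{Ackelsberg}; Cherry \cite{Cherry} settled the issue of freeness in finite exponent. The closest result to ours is \cite{Griesmer}, and we follow it in building $S'$ from finite sets of $\delta$-recurrence. More recent articles \cite{BGLL,FR,Farhangi} prove further implications and separations among recurrence properties. We know of no earlier answer to \cite[Question 1.13]{Griesmer} in any group.

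Proposition \ref{prop:Hamming} is an analyticity statement valid off a Sidon set. It is in the spirit of Katznelson's dichotomy problem, whose tensor algebra version was solved by Bourgain \cite{BourgainDichotomy}, and our averaging of witnesses is suggested by Drury's method \cite{Drury}. Lemma \ref{lem:Kakeya} is an entropy analogue of bounds for Kakeya-type sets \cite{KLSS}; its basic step is the argument used for information causality in \cite{IC}. Section \ref{sec:Gaussian} uses Eldan's stochastic localization \cite{Eldan}, in the form described in \cite{EM}.

Proposition \ref{prop:Partition} is related to the theorem of Hare and Yang \cite{HareYang} on nearly independent subsets of positive proportion in a Sidon set, and to the decompositions by primes in \cite{BourgainDecomposition,Lewko}. Its proof adapts Haxell's alternating trees \cite{Haxell} and uses Marton's coupling \cite{Marton}.

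\subsection{Outline of the article}
Section \ref{sec:Entropy} fixes notation for entropy. Section \ref{sec:Spread} introduces spread measures and deduces Proposition \ref{prop:Hamming} from Theorem \ref{thm:Spread}, which describes their large Fourier coefficients. That theorem is proved in Section \ref{sec:Gaussian}. Section \ref{sec:Sidon} proves Proposition \ref{prop:Partition}, and Section \ref{sec:Bohr} proves Lemma \ref{lem:Blocks}.

\subsection{Question}
The obstruction to rigidity in Remark \ref{rem:Translates} uses torsion. Our argument does not decide the following.

\begin{question}
Does every set of recurrence in $\mathbb Z\setminus\{0\}$ contain a set of recurrence each of whose translates is a set of rigidity for some free weak mixing system?
\end{question}

\section{Entropy on compact abelian groups}\label{sec:Entropy}

We write $e(t)=e^{2\pi it}$ and $\hat\sigma(g)=\int\chi(g)\,d\sigma(\chi)$. Logarithms are natural, and $I(\cdot\,;\cdot)$ is mutual information.

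For a probability measure $\zeta$ on a compact metrizable abelian group, $\Ent(\zeta)\in[0,\infty]$ is its relative entropy with respect to Haar probability measure $m$. For a random element $\psi$ and a $\sigma$-algebra $\mathcal G$, let $\Ent(\psi\mid\mathcal G)$ be the expected value of $\Ent$ at the conditional law of $\psi$. Since $\Ent$ is convex, this quantity \emph{increases} with $\mathcal G$. It is unchanged if $\psi$ is multiplied by a $\mathcal G$-measurable element. We use the chain rule and the Gibbs inequality, for bounded $u$:
\begin{align}
\Ent(\psi\mid\mathcal G,Y)&=\Ent(\psi\mid\mathcal G)+I(\psi;Y\mid\mathcal G),\label{eqn:Chain}\\
\int u\,d\zeta&\le\Ent(\zeta)+\log\int e^u\,dm.\label{eqn:Gibbs}
\end{align}

An integer vector $\xi$ is \emph{primitive} if its entries have greatest common divisor $1$. If $\xi\in\mathbb Z^k$ is primitive and $\rho$ is Haar distributed on $\Hom(G,\TT^k)$, then $g\mapsto e(\xi\cdot\rho(g))$ is Haar distributed on $\widehat G$. This can fail for other $\xi$ when $G$ has torsion, which is the reason for the arithmetic in Lemmas \ref{lem:Primitive} and \ref{lem:Noise}.

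\section{Spread measures and random Hamming balls}\label{sec:Spread}

\subsection{Spread measures}

\begin{definition}
Let $R\in\mathbb N$. A probability measure $\sigma$ on $\widehat G$ is \emph{$R$-spread} if
\begin{enumerate}
\item[(S1)] $\Ent(\sigma*\zeta)\le\Ent(\zeta)/R$ for every probability measure $\zeta$;
\item[(S2)] $\sigma$ is the average of the laws of random characters $\psi_1,\dots,\psi_R$ such that $\psi_i\overline{\psi_j}$ is Haar distributed whenever $i\ne j$.
\end{enumerate}
\end{definition}

The reflection of an $R$-spread measure is $R$-spread. The convolution of an $R$-spread and an $R'$-spread measure is $RR'$-spread; for (S2), take all products from two independent families.

\begin{theorem}\label{thm:Spread}
For every $R$ there is a $c_R>0$ such that, for every $R$-spread measure $\sigma$, the set $\{s\ne0:|\hat\sigma(s)|\ge2/R\}$ is $c_R$-Sidon.
\end{theorem}

We prove this in \S\ref{sec:Gaussian}. The next lemma is our source of spread measures.

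\begin{lemma}\label{lem:Kakeya}
Let $\eta_{i,l}$, for $1\le i\le r$ and $1\le l\le M$, be independent Haar distributed characters, and put $\eta_{i,0}=1$. Let $\theta$ be any random character on the same probability space, and define
\[
\theta_\alpha:=\theta\,\eta_{1,\alpha_1}\cdots\eta_{r,\alpha_r}\qquad(\alpha\in\{0,\dots,M\}^r).
\]
For each nonempty set $\mathcal A$ of indices, the average of the laws of the $\theta_\alpha$, $\alpha\in\mathcal A$, is $|\mathcal A|$-spread. Consequently $\{s\ne0:\sum_\alpha|\E\theta_\alpha(s)|>8\}$ is $c$-Sidon, with $c>0$ depending only on $r$ and $M$.
\end{lemma}

\begin{proof}
If $\alpha\ne\alpha'$, then $\theta_\alpha\overline{\theta_{\alpha'}}$ is a nonempty product of independent Haar distributed characters. This gives (S2).

Let $\mathcal G_i$ be generated by the $\eta_{i',l}$ with $i'\le i$. For any random character $\psi$ and any $l\ge1$,
\[
I(\psi;\eta_{i,l}\mid\mathcal G_{i-1})=\Ent(\eta_{i,l}\mid\mathcal G_{i-1},\psi)\ge\Ent(\psi\eta_{i,l}\mid\mathcal G_{i-1}).
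\]
The $\eta_{i,l}$ are independent given $\mathcal G_{i-1}$, so the sum over $l$ of the left side is at most $I(\psi;\eta_{i,1},\dots,\eta_{i,M}\mid\mathcal G_{i-1})$. By \eqref{eqn:Chain},
\[
\sum_{l=0}^M\Ent(\psi\eta_{i,l}\mid\mathcal G_{i-1})\le\Ent(\psi\mid\mathcal G_i).
\]
Let $\phi$ have law $\zeta$ and be independent of everything else. Applying the last inequality for $i=1,\dots,r$ gives
\[
\sum_\alpha\Ent(\phi\theta_\alpha)\le\Ent(\phi\theta\mid\mathcal G_r)\le\Ent(\phi\theta\mid\mathcal G_r,\theta)=\Ent(\zeta).
\]
Now (S1) follows by convexity.

If $\sum_\alpha|\E\theta_\alpha(s)|>8$, then sorting the real or the imaginary parts by sign gives an $\mathcal A$ with $|\sum_{\alpha\in\mathcal A}\E\theta_\alpha(s)|\ge2$. Apply Theorem \ref{thm:Spread} and take the union over all $\mathcal A$.
\end{proof}

\subsection{A cutoff function with primitive frequencies}
We use the following half of the Beurling--Malliavin theorem \cite{BM}. Let $\Lambda\subseteq\mathbb Z$ and $b>0$. Suppose that every family of disjoint bounded intervals $I_n$, with lengths $|I_n|\ge1$ and with $|\Lambda\cap I_n|\ge b|I_n|$, satisfies
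\begin{equation}\label{eqn:Short}
\sum_n\frac{|I_n|^2}{1+\operatorname{dist}(0,I_n)^2}<\infty.
\end{equation}
Then $\{e(kx):k\in\Lambda\}$ is incomplete in $L^2$ of any interval of length greater than $b$.

\begin{lemma}\label{lem:Primitive}
There is a continuous $f:\TT^2\to\mathbb C$ such that $\|f\|_A:=\sum_\xi|\hat f(\xi)|<\infty$, $\hat f$ is supported on primitive vectors, and $f(x)=1$ when $\|x\|\le1/20$.
\end{lemma}

\begin{proof}
With $\ell$ ranging over primes, let $\Lambda=\{k\ne0:\sum_{\ell\mid k}1/\ell>3/4\}$. For an interval $I\subseteq[-x,x]$, $x\geq 2$, we have
\[
\tfrac34|\Lambda\cap I|\le\sum_{\ell\le x}\frac1\ell\Bigl(\frac{|I|}\ell+1\Bigr)\le\tfrac12|I|+\log x.
\]
Thus $|\Lambda\cap I|\ge\frac34|I|$ forces $|I|=O(\log(2+\operatorname{dist}(0,I)))$, and \eqref{eqn:Short} holds with $b=3/4$. So there is a nonzero $v\in L^2[-2/5,2/5]$ whose Fourier transform vanishes on $\Lambda$. If $\hat v(0)=0$, replacing $v$ by its antiderivative preserves these properties and lowers the order of that zero. Hence we may assume $\hat v(0)=1$. Regard $v$ as a function on $\TT$.

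For $k\notin\Lambda\cup\{0\}$, let $v_k$ be the convolution, over $\ell\mid k$, of the uniform probability measures on $[-\frac1{2\ell},\frac1{2\ell}]$; thus $v_{\pm1}$ is the point mass at $0$. Then $v_k$ is supported in $[-3/8,3/8]$, and $\hat v_k(l)=0$ if $l\ne0$ and $\gcd(k,l)>1$. Choose a smooth $u$ on $\TT$ with mean zero and $u=1$ on $[-9/20,9/20]$. Put
\[
f(x,y):=\sum_{k\notin\Lambda\cup\{0\}}\hat u(k)\hat v(k)e(kx)\,(u*v_k)(y).
\]
Its Fourier series converges absolutely and has only primitive frequencies. If $\|(x,y)\|\le1/20$, then each $(u*v_k)(y)$ equals $1$, so $f(x,y)=(u*v)(x)=1$.
\end{proof}

Fix this $f$, an integer $M\ge2\|f\|_A\ge2$, and $d:=2M$.

\begin{proof}[Proof of Proposition \ref{prop:Hamming}]
Write $\rho_i=(\rho_{i,1},\dots,\rho_{i,M})$ with $\rho_{i,l}\in\Hom(G,\TT^2)$. For $s\in F$ consider the polynomial
\[
p_s(z):=\E\Bigl[\theta(s)\prod_{i=1}^r\Bigl(1-\frac zM\sum_{l=1}^Mf(\rho_{i,l}(s))\Bigr)\Bigr].
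\]
The event $\{s\in H(\boldsymbol\rho;k)\}$ contributes nothing. Off this event, at least $k$ factors equal $1-z$. So $(1-z)^k$ divides $p_s$.

Give each array $\boldsymbol\xi=(\xi_{i,l})$ of primitive vectors the probability $\pi(\boldsymbol\xi)=\prod_{i,l}(|\hat f(\xi_{i,l})|/\|f\|_A)$. For fixed $\boldsymbol\xi$, the characters $\eta_{i,l}=e(\xi_{i,l}\cdot\rho_{i,l})$ are independent and Haar distributed. Define $\theta_\alpha^{\boldsymbol\xi}$ from them as in Lemma \ref{lem:Kakeya}. Expanding $f$ shows that the product in $p_s(z)$ equals
\[
\sum_{\boldsymbol\xi}\pi(\boldsymbol\xi)\prod_{i=1}^r\Bigl(1+\sum_{l=1}^Mz_{i,l}\eta_{i,l}(s)\Bigr),
\]
where $z_{i,l}$ depends only on $z$ and $\xi_{i,l}$, and $|z_{i,l}|=|z|\|f\|_A/M$. Therefore
\[
|p_s(z)|\le\sum_{\boldsymbol\xi}\pi(\boldsymbol\xi)\sum_\alpha|\E\theta^{\boldsymbol\xi}_\alpha(s)|\qquad(|z|\le2).
\]

Fix a finite set of arrays of total probability at least $1-(M+1)^{-r}$. By Lemma \ref{lem:Kakeya}, there is a $c(r)$-Sidon set outside which the inner sum is at most $8$ for all these arrays. Here $c(r)>0$ depends only on $r$. For the other arrays the inner sum is at most $(M+1)^r$. So for $s\in F$ outside that Sidon set, $|p_s|\le9$ on $\{|z|\le2\}$.

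The function $2(z-1)/(4-z)$ has modulus $1$ on $\{|z|=2\}$. Dividing $p_s$ by its $k$th power and applying the maximum principle gives $|\E\theta(s)|=|p_s(0)|\le9\cdot2^{-k}$.
\end{proof}

\section{Observing a character in Gaussian noise}\label{sec:Gaussian}

We prove Theorem \ref{thm:Spread} by trying to recover a random character from noisy values on the set where $\hat\sigma$ is large. Lemmas \ref{lem:Kappa} and \ref{lem:Threshold} show that most values pass abruptly from unknown to known. Lemma \ref{lem:Overlap} is then used to show that this is incompatible with (S1) unless the set is Sidon.

\subsection{The observation process}
Fix a finite $B\subseteq G\setminus\{0\}$ and weights $J:B\to[0,\infty)$, and let $n=|J|:=\sum_sJ_s$. Regard $\mathbb C^B$ as a \emph{real} Euclidean space, with $\langle x,y\rangle=\re\sum_sx_s\overline{y_s}$. Multiplication by a character $\psi$ is an orthogonal map $U_\psi$. We write $\preceq$ for the positive semidefinite order.

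Let $\chi$ be Haar distributed, and let $W$ be an independent standard Brownian motion in $\mathbb C^B$. Put
\[
V=V(\chi):=(\sqrt{J_s}\,\chi(s))_{s\in B},\qquad Y_t:=tV+W_t.
\]
Then $|V|^2=n$ and $\E V=0$. Orthogonality of characters gives $\Cov V\preceq\max_sJ_s$. With $\mathcal F_t$ the filtration of $Y$, define
\[
m_t:=\E[V\mid\mathcal F_t],\quad A_t:=\Cov(V\mid\mathcal F_t),\quad q_s(t):=\E\bigl|\E[\chi(s)\mid\mathcal F_t]\bigr|^2.
\]
Each $q_s$ is nondecreasing with values in $[0,1]$.

Let $\Phi(y)=\log\int e^{\langle y,V(\psi)\rangle}dm(\psi)$. By Bayes' formula, the law of $\chi$ given $\mathcal F_t$ has density $\exp(\langle Y_t,V(\cdot)\rangle-\Phi(Y_t))$. In particular it depends only on $Y_t$, and $m_t=\nabla\Phi(Y_t)$, $A_t=\nabla^2\Phi(Y_t)$. We use two standard facts of filtering theory \cite{LS,Duncan}; see also \cite{EM}.
\begin{enumerate}
\item[(F1)] $Z_t:=Y_t-\int_0^tm_u\,du$ is an $\mathcal F_t$-Brownian motion, and $dm_t=A_t\,dZ_t$.
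\item[(F2)] $I(\chi;Y_t)=\frac12\int_0^t\E\Tr A_u\,du$.
\end{enumerate}
They hold for any law of $\chi$, and hence also conditionally on side information which, jointly with $\chi$, is independent of $W$. In particular,
\begin{equation}\label{eqn:Basic}
\begin{gathered}
I(J):=I(\chi;Y_1)=\frac12\sum_sJ_s\int_0^1(1-q_s(t))\,dt=n-\E\Phi(Y_1),\\
\int_0^1\E\Tr A_t^2\,dt=\E|m_1|^2\le n.
\end{gathered}
\end{equation}

The construction is equivariant. Replacing $(\chi,W)$ by $(\psi\chi,U_\psi W)$ applies $U_\psi$ to $Y_t$, $m_t$ and $Z_t$, and conjugates $A_t$ by $U_\psi$. So each coordinate of $\E[m_t\mid\chi]$ is a constant multiple of $V_s$. Multiplying by $\overline{V_s}$ and taking expectations identifies the constant:
\begin{equation}\label{eqn:Equivariant}
\E[m_t\mid\chi]=(q_s(t)V_s)_{s\in B}.
\end{equation}
For $n>0$ define
\[
P_t:=A_t(1+A_t)^{-1},\qquad\kappa=\kappa(J):=\frac1n\int_0^1\E\Tr(P_tA_t)\,dt.
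\]
Note that $0\preceq P_t\preceq1$ and $P_t^2\preceq A_t$.

\subsection{Three estimates}

\begin{lemma}\label{lem:Kappa}
Let $\sigma$ be a symmetric $R$-spread measure with $\hat\sigma\ge\beta>0$ on $B$, and put $\lambda=1/R$. If all $J_s\le\tau$, then $\beta\kappa^2\le2\lambda+\tau^{1/4}$.
\end{lemma}

\begin{proof}
Let $\psi$ have law $\sigma$, independently of $(\chi,W)$, and put $\chi'=\chi\psi$. Observe $\chi'$ using a new independent Brownian motion $W'$, and mark the resulting objects with primes. The pair $(\chi,\chi')$ is exchangeable. Let $N=\int_0^1P_t\,dZ_t$. We estimate $\E\langle N,N'\rangle$ from both sides.

By equivariance, $\E[N\mid\chi]=U_\chi v$ for a fixed vector $v$. By (F1) and the It\^o isometry,
\[
\langle v,V(1)\rangle=\E\langle N,V\rangle=\E\langle N,m_1\rangle=\kappa n.
\]
So $|v|^2\ge\kappa^2n$. As $N$ and $N'$ are independent given $(\chi,\chi')$,
\begin{equation}\label{eqn:Lower}
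\E\langle N,N'\rangle=\sum_s|v_s|^2\hat\sigma(s)\ge\beta\kappa^2n.
\end{equation}

For the upper bound let $b_t=\E[V\mid\mathcal F_t,\chi',W']-m_t$. The law of $\chi'$ given $Y_1$ is the convolution of $\sigma$ with the law of $\chi$ given $Y_1$. Thus (F2) and (S1) give
\[
\int_0^1\E|b_t|^2dt=2I(\chi;Y_1)-2I(\chi;Y_1\mid\chi')=2I(\chi';Y_1)\le2\lambda I(J)\le\lambda n.
\]
By (F1), $Z_t-\int_0^tb_u\,du$ is a Brownian motion in the filtration enlarged by $(\chi',W')$. In that filtration $N'$ is known at time $0$. Therefore
\begin{equation}\label{eqn:Upper}
\E\langle N,N'\rangle=\int_0^1\E\langle b_t,P_tN'\rangle\,dt\le\sqrt{\lambda n}\,\Bigl(\int_0^1\E|P_tN'|^2dt\Bigr)^{1/2}.
\end{equation}
Now exchange the roles of the two observations. In the filtration of $Y'$ enlarged by $(\chi,W)$, each $P_t$ is known at time $0$. There $dZ'_u=d\widetilde Z_u+b'_u\,du$, where $\widetilde Z$ is a Brownian motion and $\int_0^1\E|b'_u|^2du\le\lambda n$. Hence
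\[
P_tN'=\int_0^1P_tP'_u\,d\widetilde Z_u+\int_0^1P_tP'_ub'_u\,du.
\]
With $Q=\int_0^1P_t^2\,dt$, the It\^o isometry gives
\begin{equation}\label{eqn:Second}
\Bigl(\int_0^1\E|P_tN'|^2dt\Bigr)^{1/2}\le\bigl(\E\Tr(QQ')\bigr)^{1/2}+\sqrt{\lambda n}.
\end{equation}

It remains to bound $\E\Tr(QQ')$. By equivariance, $\E[Q\mid\chi]=U_\chi\Pi U_\chi^*$ for a fixed operator $0\preceq\Pi\preceq1$. Since $\E Q\preceq\int_0^1\E A_t\,dt\preceq\Cov V$, we have $\Tr\Pi\le n$ and $\E Q\preceq\tau$. Take $\psi_i$ from (S2), and put $\Pi_i=U_{\psi_i}\Pi U_{\psi_i}^*$ and $\Sigma=\sum_i\Pi_i$. Then
\[
\E\Tr(QQ')=\lambda\E\Tr(\Pi\Sigma),\qquad\E\Tr(\Pi_i\Pi_j)=\Tr(\Pi\,\E Q)\le\tau n\quad(i\ne j).
\]
The operator $\Sigma$ has the same nonzero eigenvalues as the block matrix $(\Pi_i^{1/2}\Pi_j^{1/2})_{i,j}$. The block diagonal part of this matrix is $\preceq1$. If $O$ is the off-diagonal part and $x$ is a unit eigenvector with eigenvalue $t>1$, it follows that $t-1\le\langle x,Ox\rangle$. Summing squares over orthonormal eigenvectors gives
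\[
\|(\Sigma-1)_+\|_{\HS}^2\le\|O\|_{\HS}^2=\sum_{i\ne j}\Tr(\Pi_i\Pi_j).
\]
Consequently
\[
\E\Tr(\Pi\Sigma)\le\Tr\Pi+\|\Pi\|_{\HS}\,\E\|(\Sigma-1)_+\|_{\HS}\le n+R\sqrt\tau\,n,
\]
and $\E\Tr(QQ')\le(\lambda+\sqrt\tau)n$. Combining this with \eqref{eqn:Lower}--\eqref{eqn:Second} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:Threshold}
For $0\le t_1<t_2\le1$,
\[
\sum_sJ_s\,q_s(t_1)(1-q_s(t_2))\le\frac{2n\sqrt\kappa}{(t_2-t_1)^2}.
\]
\end{lemma}

\begin{proof}
Let $\bar m=\int_0^1m_t\,dt$. Double integrals below are over $0<t<t'<1$. Since $m_t$ is a martingale, \eqref{eqn:Equivariant} gives
\begin{equation}\label{eqn:Variance}
\E\bigl|\bar m-\E[\bar m\mid\chi]\bigr|^2=2\sum_sJ_s\iint q_s(t)(1-q_s(t'))\,dt\,dt'.
\end{equation}
For fixed $\chi$, the derivative of $\bar m=\int_0^1\nabla\Phi(tV+W_t)\,dt$ with respect to the increment of $W$ at time $u$ is $\int_u^1A_t\,dt$. By the Gaussian Poincar\'e inequality and $\Tr(A_tA_{t'})\ge0$, the left side of \eqref{eqn:Variance} is at most
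\[
\int_0^1\E\Bigl\|\int_u^1A_t\,dt\Bigr\|_{\HS}^2du\le2\iint\E\Tr(A_tA_{t'})\,dt\,dt'.
\]
Given $\mathcal F_t$, the best affine estimator of $V$ from $Y_{t'}-Y_t$ has error covariance $A_t(1+(t'-t)A_t)^{-1}$. The conditional mean is at least as good, so this matrix dominates $\E[A_{t'}\mid\mathcal F_t]$. Integrate in $t'$, then use $\log(1+x)\le x/\sqrt{1+x}$, Cauchy--Schwarz and \eqref{eqn:Basic}:
\begin{align*}
\iint\E\Tr(A_tA_{t'})\,dt\,dt'&\le\int_0^1\E\Tr\bigl(A_t\log(1+A_t)\bigr)\,dt\\
&\le\Bigl(\int_0^1\E\Tr A_t^2\,dt\Bigr)^{1/2}(\kappa n)^{1/2}\le n\sqrt\kappa.
\end{align*}
Finally, restrict the integral in \eqref{eqn:Variance} to $t_1<t<t'<t_2$ and use the monotonicity of $q_s$.
\end{proof}

\begin{lemma}\label{lem:Overlap}
For any coupling of two Haar distributed characters $\chi,\chi'$,
\[
\E\langle V(\chi),V(\chi')\rangle\le\sum_sJ_sq_s(1)+2I(\chi;\chi').
\]
\end{lemma}

\begin{proof}
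Assume $I(\chi;\chi')<\infty$, and take $W$ independent of $(\chi,\chi')$. Let $\tilde m_t=\E[V\mid\mathcal F_t,\chi']$, and put $h=\int_0^1\E|m_t|^2dt$ and $\tilde h=\int_0^1\E|\tilde m_t|^2dt$. By (F2),
\[
I(\chi;Y_1)=\tfrac12(n-h),\qquad I(\chi;Y_1\mid\chi')=\tfrac12(n-\tilde h).
\]
Subtracting, $\tilde h=h+2I(\chi';Y_1)\le h+2I(\chi;\chi')$.

By (F1), $Y_1-\int_0^1\tilde m_t\,dt$ is a standard Gaussian vector independent of $\chi'$. So $Y^*:=V(\chi')+Y_1-\int_0^1\tilde m_t\,dt$ has the law of $Y_1$, and $\E\Phi(Y^*)=\frac12(n+h)$ by \eqref{eqn:Basic}. Apply \eqref{eqn:Gibbs} to the law of $\chi$ given $(\mathcal F_1,\chi')$ and take expectations:
\begin{align*}
\tfrac12(n+h)&\ge\E\langle Y^*,V\rangle-I(\chi;Y_1,\chi')\\
&=\E\langle V(\chi'),V\rangle+(n-\tilde h)-I(\chi;\chi')-\tfrac12(n-\tilde h).
\end{align*}
Thus $\E\langle V(\chi'),V\rangle\le\frac12(h+\tilde h)+I(\chi;\chi')\le h+2I(\chi;\chi')$. Since $h\le\sum_sJ_sq_s(1)$, we are done.
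\end{proof}

\subsection{Proof of Theorem \ref{thm:Spread}}
Let $B$ be a nonempty finite subset of $\{s\ne0:|\hat\sigma(s)|\ge2/R\}$. Define $\sigma_k$ by $\hat\sigma_k=|\hat\sigma|^{2k}$. This measure is symmetric and $R^{2k}$-spread, and $\hat\sigma_k\ge4^kR^{-2k}$ on $B$. By Lemma \ref{lem:Kappa}, every nonzero $J:B\to[0,\tau]$ satisfies
\[
\kappa(J)^2\le2\cdot4^{-k}+R^{2k}\tau^{1/4}\qquad(k\in\mathbb N).
\]
Put $\lambda=R^{-8}$ and $\varepsilon=2^{-15}\lambda$. Choosing first $k$ and then $\tau$, we fix $\tau>0$, depending only on $R$, so that $\kappa(J)\le\varepsilon^4$ for all such $J$. We claim that
\begin{equation}\label{eqn:Information}
I(\tau1_B)>\tau|B|/4.
\end{equation}

Suppose not. Then the set of nonzero $J:B\to[0,\tau]$ with $I(J)\le|J|/4$ is nonempty. It is compact, because \eqref{eqn:Basic} shows that $I$ is continuous and that $I(J)/|J|\to1/2$ as $J\to0$. Choose $J$ in this set with $n=|J|$ minimal. Minimality and continuity give
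\begin{equation}\label{eqn:Minimal}
I(J')\ge|J'|/4\qquad\text{whenever }0\le J'\le J.
\end{equation}
For the rest of the proof of the claim, $Y$ and $q_s$ refer to this $J$. From $I(J)\le n/4$ and \eqref{eqn:Basic} we get $\sum_sJ_sq_s(1)\ge n/2$.

Let $F=\{s\in B:q_s(1/32)>\varepsilon\}$. Lemma \ref{lem:Threshold} gives
\[
\sum_{s\in F}J_s(1-q_s(1/16))\le2^{11}\varepsilon n\le n/16.
\]
Observe $\chi$ with weights $J1_F$ and new noise. By \eqref{eqn:Minimal}, the chain rule, and (F2) applied conditionally on $Y_{1/16}$,
\[
\tfrac14|J1_F|\le I(J1_F)\le I(\chi;Y_{1/16})+\tfrac12\sum_{s\in F}J_s(1-q_s(1/16))\le\frac n{32}+\frac n{32}.
\]
So $|J1_F|\le n/4$, and therefore $\sum_{s\notin F}J_sq_s(1)\ge n/4$.

Let $\chi_1$ be a copy of $\chi$ which is conditionally independent of $\chi$ given $Y_1$, with the same conditional law. Let $\chi'=\chi_1\psi$, where $\psi$ is independent with law $\sigma_4$. Then $\chi'$ is Haar distributed, and $\E\chi(s)\overline{\chi'(s)}=q_s(1)\hat\sigma_4(s)\ge256\lambda q_s(1)$ on $B$. By (S1),
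\[
I(\chi;\chi')\le I(Y_1;\chi')\le\lambda I(J)\le\lambda n/4.
\]
Apply Lemma \ref{lem:Overlap} to this coupling, with the weights $J^*=\frac1{32}J1_{B\setminus F}$. At time $1$, observing with weights $J^*$ amounts to seeing the coordinates of $Y_{1/32}$ outside $F$. The corresponding quantities $q_s^*(1)$ are thus at most $q_s(1/32)\le\varepsilon$ for $s\notin F$. We obtain
\[
2\lambda n=\frac{256\lambda}{32}\cdot\frac n4\le\frac{\varepsilon n}{32}+\frac{\lambda n}2,
\]
which is false. This proves \eqref{eqn:Information}.

Now take $J=\tau1_B$, and let $V^*$ maximize $\langle Y_t,\cdot\rangle$ over $V(\widehat G)$. Then
\[
\tfrac t2|V-V^*|^2=t\langle V,V-V^*\rangle\le\langle W_t,V^*-V\rangle.
\]
The right side has mean at most $\sqrt{t\tau}\,w(B)$. Hence $\E\Tr A_t\le\E|V-V^*|^2\le2\sqrt{\tau/t}\,w(B)$, and (F2) gives $I(\tau1_B)\le2\sqrt\tau\,w(B)$. By \eqref{eqn:Information}, $w(B)\ge\sqrt\tau\,|B|/8$. \qed

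\section{Partitioning Sidon sets}\label{sec:Sidon}

\subsection{Supermodular functions}
We abbreviate $C\cup\{u\}$ to $Cu$. A set function $g$ is \emph{supermodular} if $g(B)+g(C)\le g(B\cup C)+g(B\cap C)$. Equivalently, $g(Cu)-g(C)$ is nondecreasing in $C$ among sets not containing $u$.

\begin{lemma}\label{lem:Supermodular}
Let $g_1,\dots,g_k$ be supermodular functions on the subsets of a finite set $E$, with $g_j(\varnothing)=0$. Suppose that whenever $U,C_1,\dots,C_k\subseteq E$, $U\ne\varnothing$, and $\sum_j|C_j|\le2|U|$, there are $j$ and $u\in U\setminus C_j$ with $g_j(C_ju)\le g_j(C_j)$. Then there is a partition $E=E_1\cup\dots\cup E_k$ such that $g_j(B)\le0$ for all $j$ and all $B\subseteq E_j$.
\end{lemma}

\begin{proof}
The function $h_j(F):=\max_{B\subseteq F}g_j(B)$ is nonnegative, nondecreasing and supermodular. The maximizers are closed under intersection; call the smallest one the \emph{$j$-core} of $F$. An element lies in the core exactly when its deletion lowers $h_j(F)$. So the core increases with $F$, by supermodularity. If $F\subseteq F'$ and $h_j(F)=h_j(F')$, the two cores are equal.

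Consider a partition $(E_j)$ and a list of pairs $(u_1,j_1),\dots,(u_p,j_p)$, where $p\ge0$. For $0\le i\le p$, let $E_j^i=E_j\cup\{u_t:t\le i,\ j_t=j\}$, let $C_j^i$ be its $j$-core, and put
\[
U^i=\bigcup_j(C_j^i\cap E_j),\qquad x_i=\sum_jh_j(E_j^i).
\]
Call these data a \emph{scheme} if $x_0<x_1<\dots<x_{p-1}$ and, for $1\le i\le p$ and $j=j_i$,
\[
u_i\in U^{i-1}\setminus C_j^{i-1},\qquad g_j(C_j^{i-1}u_i)\le g_j(C_j^{i-1}).
\]

Suppose that $x_i>x_{i-1}$ in a scheme, and let $j=j_i$. Then $C_j^i$ contains $C_j^{i-1}u_i$. The containment is strict, because $g_j(C_j^i)>g_j(C_j^{i-1})$. All elements previously added to class $j$ already belong to $C_j^{i-1}$, so an extra element lies in $E_j$. Thus $|U^i|>|U^{i-1}|$. In particular there are only finitely many schemes. Choose one for which $(x_0,\dots,x_p,\infty)$ is lexicographically least. We must show that $x_0=0$, so assume $x_0>0$. Then $U^0\ne\varnothing$.

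If $p=0$ or $x_p>x_{p-1}$, then $\sum_j|C_j^p|\le|U^p|+p\le2|U^p|$. The hypothesis lets us append a pair, contradicting minimality.

So $p\ge1$ and $x_p=x_{p-1}$. Write $(u,j)=(u_p,j_p)$, and let $u\in E_l$. Since $u\in C_l^{p-1}\setminus C_j^{p-1}$, we have $l\ne j$ and $u\notin E_j^{p-1}$. Let $i\le p-1$ be least with $u\in U^i$, and note that $u\notin\{u_1,\dots,u_i\}$. Move $u$ from $E_l$ to $E_j$, and keep only the first $i$ pairs.

By supermodularity and $x_p=x_{p-1}$, adding $u$ to $E_j^t$ changes neither $h_j$ nor the core, for $t\le i$. Deleting $u$ from $E_l^t$ changes neither $h_l$ nor the core for $t<i$, and it lowers $h_l$ for $t=i$. We have produced a scheme with the same $x_0,\dots,x_{i-1}$ and a smaller $x_i$. This is again a contradiction.
\end{proof}

\subsection{An entropy for each prime}
Let $z_0=(\frac12,\frac12,\frac12)\in\TT^3$. The next lemma fixes the constant $a$.

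\begin{lemma}\label{lem:Noise}
There is an $a\in(0,1/20]$ such that, for each prime $\ell$, some bounded probability density $\varphi_\ell$ on $\TT^3$ satisfies
\begin{enumerate}
\item[(i)] $\hat\varphi_\ell(\xi)=0$ for all nonzero $\xi\in\ell\mathbb Z^3$;
\item[(ii)] $\|z_0+x-x'\|\ge a$ for all $x,x'$ in the support of $\varphi_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\ge3$ take the uniform density on $[0,1/\ell]^3$, for which (ii) holds with $1/6$. For $\ell=2$ let $K=\{0,\frac12\}^3$ and
\[
p(x)=\sin2\pi x_1+\sin2\pi x_2+\sin2\pi x_3+\cos2\pi(x_1+x_2+x_3).
\]
The four terms transform by distinct characters of $K$, so the mean of $p^2$ on $x+K$ is the sum of their squares. They have no common zero, so this mean is at least $b^2$ for some constant $b>0$. Also $p(x+z_0)=-p(x)$. Hence the compact set $\Omega=\{p\ge b\}$ meets every coset of $K$ and is disjoint from $\Omega+z_0$. Take $\varphi_2=8\cdot1_\Omega/\sum_{t\in K}1_\Omega(\cdot+t)$. It has mean $1$ on each coset of $K$, which gives (i).
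\end{proof}

Let $\rho$ be Haar distributed on $\Hom(G,\TT^3)$. For a prime $\ell$, put $X_s=\rho(s)+N_s$, where the $N_s$ have density $\varphi_\ell$ and are independent of each other and of $\rho$. For finite $B$, let $X_B=(X_s)_{s\in B}$ and $\Delta_\ell(B)=\Ent(X_B)$. Then $\Delta_\ell(\varnothing)=0$ and
\[
\Delta_\ell(Cu)-\Delta_\ell(C)=\Ent(X_u\mid X_C)\qquad(u\notin C),
\]
so $\Delta_\ell$ is supermodular. The following is a variant of Chang's lemma \cite{Chang}.

\begin{lemma}\label{lem:Chang}
For $c,\varepsilon_0>0$ there are a nonempty finite set $L$ of primes and a constant $K_0$ with the following property. Let $E$ be finite and $c$-Sidon, and let $C_\ell\subseteq E$ for $\ell\in L$. Then at most $K_0\sum_\ell|C_\ell|$ elements $u\in E\setminus\bigcup_\ell C_\ell$ satisfy
\begin{equation}\label{eqn:Dependent}
\Delta_\ell(C_\ell u)-\Delta_\ell(C_\ell)>\varepsilon_0\qquad\text{for all }\ell\in L.
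\end{equation}
\end{lemma}

\begin{proof}
For each prime $\ell$ choose a finite $\Xi_\ell\subseteq\mathbb Z^3\setminus\ell\mathbb Z^3$ such that the sum of $|\hat\varphi_\ell|^2$ outside $\Xi_\ell\cup\{0\}$ is at most $\varepsilon_0/2$. Let $L$ consist of $2$ and all primes dividing some vector in $\Xi_2$. Implied constants below depend only on $\varepsilon_0$.

A probability density $\varphi$ satisfies $\int\varphi\log\varphi\le\|\varphi-1\|_2^2$. So by Parseval's identity,
\[
\Ent(X_u\mid X_{C_\ell})\le\sum_{\xi\ne0}|\hat\varphi_\ell(\xi)|^2\,\E\bigl|\E[e(\xi\cdot\rho(u))\mid X_{C_\ell}]\bigr|^2.
\]
If $u$ satisfies \eqref{eqn:Dependent}, there are therefore $\xi_\ell\in\Xi_\ell$ with
\begin{equation}\label{eqn:Harmonic}
\E\bigl|\E[e(\xi_\ell\cdot\rho(u))\mid X_{C_\ell}]\bigr|^2\ge b_\ell:=\frac{\varepsilon_0}{2\|\varphi_\ell\|_2^2}\qquad(\ell\in L).
\end{equation}
Fix one of the finitely many choices of $(\xi_\ell)$. It suffices to bound the size of the set $B$ of $u\in E$ satisfying \eqref{eqn:Harmonic}. Write $\xi_\ell=k_\ell\xi_\ell'$ with $\xi_\ell'$ primitive. Every prime factor of $k_2$ belongs to $L$, and $\ell\nmid k_\ell$. So the $k_\ell$ have greatest common divisor $1$.

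The character $\eta=e(\xi'_\ell\cdot\rho)$ is Haar distributed. Let $\zeta_\ell$ be the law of the quotient of two conditionally independent copies of $\eta$ given $X_{C_\ell}$. Then $\hat\zeta_\ell(k_\ell u)\ge b_\ell$ for $u\in B$, and
\[
\Ent(\zeta_\ell)\le\Ent(\eta\mid X_{C_\ell})\le I(\rho;X_{C_\ell})\le|C_\ell|\log\|\varphi_\ell\|_\infty.
\]
Let $\Psi_\ell(\chi)=\re\sum_{u\in B}\gamma_u\chi(k_\ell u)$. The Sudakov--Fernique inequality, \eqref{eqn:Gibbs} and Jensen's inequality give, for $t>0$,
\[
b_\ell\,\E\sup_\chi\Psi_\ell(\chi)\le\E\sup_\chi\int\Psi_\ell(\chi\psi)\,d\zeta_\ell(\psi)\le\frac{\Ent(\zeta_\ell)}t+\frac{t|B|}2.
\]
Thus $\E\sup\Psi_\ell=O(\sqrt{|C_\ell||B|})$.

Since $1$ is an integer combination of the $k_\ell$,
\[
|\chi(u)-\chi'(u)|^2=O\Bigl(\sum_{\ell\in L}|\chi(k_\ell u)-\chi'(k_\ell u)|^2\Bigr).
\]
We may therefore apply Sudakov--Fernique again, comparing the process defining $w(B)$ with a sum of independent copies of the $\Psi_\ell$. This yields
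\[
c|B|\le w(B)=O\Bigl(\bigl(|B|\textstyle\sum_\ell|C_\ell|\bigr)^{1/2}\Bigr),
\]
which is the required bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Partition}}
Let $E$ be finite and $c$-Sidon. Put $\varepsilon_0=\varepsilon^2/2$, take $L$ and $K_0$ from Lemma \ref{lem:Chang}, and fix an integer $k>2(K_0+1)$. We apply Lemma \ref{lem:Supermodular} to the list containing $k$ copies of $B\mapsto\Delta_\ell(B)-\varepsilon_0|B|$ for each $\ell\in L$.

To check its hypothesis, let $C_\ell$ be the smallest of the $k$ given sets attached to $\ell$. Then $\sum_\ell|C_\ell|\le2|U|/k$, so $(K_0+1)\sum_\ell|C_\ell|<|U|$. Hence some $u\in U$ lies in no $C_\ell$ and fails \eqref{eqn:Dependent}, as needed.

We obtain a partition of $E$ into $k|L|$ sets. Each part $F$ has a prime $\ell$ such that $\Delta_\ell(B)\le\varepsilon_0|B|$ for all $B\subseteq F$. We show that such an $F$ is $\varepsilon$-separated. There are finitely many sets of the form $\{s\in F:\|\rho(s)\|<a\}$. By the minimax theorem it is enough to find, for each probability measure $\nu$ on $F$, one of them with measure at most $\varepsilon$.

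List $F$ as $s_1,s_2,\dots$ in decreasing order of $\nu_i=\nu(s_i)$, and put $h_i=\Ent(X_{s_i}\mid X_{s_1},\dots,X_{s_{i-1}})$. Then $h_1+\dots+h_i\le\varepsilon_0i$, and summation by parts gives $\sum_i\nu_ih_i\le\varepsilon_0$.

Successively couple the conditional law of each $X_{s_i}$ maximally with Haar measure. This couples $X_F$ with independent Haar distributed points $y_i\in\TT^3$, and Pinsker's inequality gives $\PP(X_{s_i}\ne y_i)\le\sqrt{h_i/2}$. The points $y_i+z_0$ are also independent and Haar distributed, so we can couple a second copy $X'_s=\rho'(s)+N'_s$ to them in the same way. When $X_{s_i}=y_i$ and $X'_{s_i}=y_i+z_0$, we have
\[
\|(\rho'-\rho)(s_i)\|=\|z_0+N_{s_i}-N'_{s_i}\|\ge a.
\]
Therefore
\[
\E\,\nu\{s:\|(\rho'-\rho)(s)\|<a\}\le2\sum_i\nu_i\sqrt{h_i/2}\le\sqrt{2\varepsilon_0}=\varepsilon.
\]
Some realization of $\rho'-\rho$, followed by the inclusion $\TT^3\subseteq\TT^d$, is the homomorphism we need. \qed

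\section{Bohr neighborhoods, rigidity, and weak mixing}\label{sec:Bohr}

This section proves Lemma \ref{lem:Blocks}. We use two known facts. The intersection of a set of recurrence with a Bohr neighborhood of $0$ is a set of recurrence, as one sees by taking a product with a torus rotation. Also, a set of recurrence contains a finite set of $\delta$-recurrence for each $\delta>0$; this goes back to Forrest, see \cite[Lemma 1.11]{Griesmer}.

\subsection{Choice of the finite sets}
Enumerate $G$ as $g_1,g_2,\dots$, and let $p_0:\widehat G\to\widehat G$ be constant with value $1$. Suppose that maps $p_0,\dots,p_{j-1}$ with finite ranges have been defined. Choose a finite set $F_j\subseteq S$ of $\delta_j$-recurrence on which $|\eta-1|\le2^{-j}$ for every character $\eta$ in those ranges. Let
\[
L_j=F_1\cup\dots\cup F_j\cup\{g_1,\dots,g_j\}.
\]
By compactness, there is a Borel map $p_j:\widehat G\to\widehat G$ with finite range such that $|p_j(\chi)-\chi|\le2^{-j}$ on $L_j$ for all $\chi$. With $\varepsilon_j=(2j+3)2^{-j}$, we have:
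\begin{enumerate}
\item[(B1)] the characters $\eta$ with $\max_{s\in F_j}|\eta(s)-1|\to0$ are dense in $\widehat G$;
\item[(B2)] there is a Borel map $(\chi_j)_{j\in\mathbb N}\mapsto\chi$ from $\widehat G^{\mathbb N}$ to $\widehat G$ such that $|\chi-\chi_j|\le\varepsilon_j$ on $F_j$ for all $j$.
\end{enumerate}
For (B1), use the union of the ranges of the $p_j$. For (B2), let $\eta_j=p_j(\chi_j)\overline{p_{j-1}(\chi_j)}$. Then $|\eta_j-1|\le3\cdot2^{-j}$ on $L_{j-1}$, and $|\eta_j-\chi_j|\le2\cdot2^{-j}$ on $F_j$. For $i>j$ we have $|\eta_j-1|\le2\cdot2^{-i}$ on $F_i$. So $\chi=\prod_j\eta_j$ converges pointwise, and adding the errors gives (B2).

\begin{proof}[Proof of Lemma \ref{lem:Blocks}, Part 1]
Let $\rho_j$ be independent random elements of $\Gamma$ witnessing that the $F_j'$ are $1/j$-separated. Applying (B2) in each coordinate gives a random $\rho\in\Gamma$ such that $\PP(\|\rho(s)\|<a/2)\le1/j$ for all large $j$ and all $s\in F_j'$. Give $\Gamma\times\TT^d$ the product $\mu$ of the law of $\rho$ and Haar measure. Put
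\[
T^g(\rho,x)=(\rho,x+\rho(g)),\qquad D=\Gamma\times\{x:\|x\|<a/4\}.
\]
Then $\mu(D)>0$, while $\mu(D\cap T^sD)\le1/j$ for those $j$ and $s$.
\end{proof}

\subsection{Weak mixing systems}
We use \cite[Lemma 3.3]{Ackelsberg}: if $\sigma$ is an atomless probability measure on $\widehat G$ whose support generates a dense subgroup, and $\hat\sigma\to1$ along an infinite set $S'$, then $S'$ is a set of rigidity for a free weak mixing system.

\begin{proof}[Proof of Lemma \ref{lem:Blocks}, Part 2]
Let $\chi_j=1$ for $j\in\mathcal J$, and let the other $\chi_j$ be independent and Haar distributed. Let $\sigma$ be the law of the character $\chi$ given by (B2). Then $\chi(s)\to1$ along $S'$, uniformly in the random choices.

The measure $\sigma$ is atomless. Indeed, fix $\eta\in\widehat G$ and $s_j\in F_j$. The event $\chi=\eta$ requires $|\chi_j(s_j)-\eta(s_j)|\le\varepsilon_j$ for all $j\notin\mathcal J$. These events are independent, and since $\E\chi_j(s_j)=0$, each has probability at most $2/3$ for large $j$.

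Convolve $\sigma$ with a discrete probability measure charging a countable dense set of characters from (B1). The result is atomless and fully supported, and its Fourier transform tends to $1$ along $S'$. This proves (ii) of Theorem \ref{thm:Main}. In the resulting free system, each $h\ne0$ has a set $D$ of positive measure with $D\cap T^hD=\varnothing$. Rigidity gives $\mu(D\cap T^{s+h}D)\to0$ along $S'$, which proves (iii) for $S'+h$.

It remains to treat $h=0$. By hypothesis there is a stationary $\{0,1\}$-valued process $(x_g)_{g\in G}$ with $\PP(x_0=1)>0$ and $\PP(x_0=x_s=1)\to0$ along $S'$. We construct a weak mixing process with the same properties.

The restrictions $\chi|_{S'}$ above range over a totally bounded set in the supremum norm. So for each $k$ we may condition $\sigma$ on a set of positive measure and diameter at most $2^{-k}$ in that norm. Let $\sigma_k$ be the law of the quotient of two independent samples from the conditioned measure. It is symmetric and atomless, $1-\hat\sigma_k\le4^{-k}$ on $S'$, and $\hat\sigma_k\to1$ along $S'$.

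Take independent centered stationary real Gaussian processes $(\xi_{k,g})_{g\in G}$ with covariances $\hat\sigma_k$. Their joint shift is weak mixing, because the $\sigma_k$ are atomless. Give $g$ the color $c(g)=(\operatorname{sgn}\xi_{k,g})_{k\in\mathbb N}$. Then
\[
\PP(c(0)=c(g))=\prod_k\Bigl(1-\frac1\pi\arccos\hat\sigma_k(g)\Bigr).
\]
This tends to $1$ along $S'$, by dominated convergence. By Wiener's lemma each factor tends to $1/2$ in density, along any F{\o}lner sequence, so the product tends to $0$ in density.

Conditionally on the Gaussian processes, define $(y_g)$ by giving its restriction to each color class $C$ the law of $x|_C$, independently for distinct classes. Then $y$ is stationary, $\PP(y_0=1)=\PP(x_0=1)$, and along $S'$,
\[
\PP(y_0=y_s=1)\le\PP(x_0=x_s=1)+\PP(c(0)\ne c(s))\to0.
\]
Finally, let $u,v$ be functions of $y|_K$, where $K\subseteq G$ is finite, and let $\tilde u,\tilde v$ be their conditional expectations given the Gaussian processes. The functions $u$ and $v\circ T^g$ are conditionally independent unless $K$ and $K+g$ share a color. The probability that they do tends to $0$ in density. So $\E[u\cdot v\circ T^g]-\E[\tilde u\cdot\tilde v\circ T^g]\to0$ in density. Weak mixing of the Gaussian system now gives $\E[u\cdot v\circ T^g]\to\E u\,\E v$ in density. Thus $y$ is weak mixing, and (iii) holds for $S'$ itself.
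\end{proof}

\end{document}
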